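\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{The computational complexity of change-plane\\
transformation models under right censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semiparametric transformation models for right censored data in
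which the regression coefficients change across an unknown hyperplane. When
the covariates are measured at baseline and censoring does not depend on them,
we estimate the conditional survival function and test for a change-plane in
time polynomial in the dimension. This holds for every distribution of
finite-precision covariates, with no density, margin or eigenvalue condition.
Under the usual weaker assumption of conditionally independent censoring,
neither task can be done in polynomial time if the learning with errors
problem is hard, although an exhaustive score test detects the change-plane in
our hard examples. Polynomial time is restored if one records whether each
subject who failed would have completed follow-up, a variable that does not
change the likelihood. With time-dependent covariates the problem is hard even
when everyone is followed to the end of the study.
\end{abstract}

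\section{Introduction}
A transformation model for a failure time $T$ with covariate vector $X$
specifies
\begin{equation}\label{model}
S(t\mid X)\equiv P(T>t\mid X)=\Lambda\bigl(A(t)e^{r(X)}\bigr),
\end{equation}
with $\Lambda$ given and the increasing function $A$ unspecified. The Cox
model has $\Lambda(u)=e^{-u}$ and the proportional odds model has
$\Lambda(u)=1/(1+u)$. In a change-plane model, $X=(Z,Y)$ and
\begin{equation}\label{plane}
r(X)=\beta'Z+(\alpha+\eta'Z_2)\ind\{\omega'Y>\zeta\},
\end{equation}
where $Z_2$ is a subvector of $Z$, and $Y$ may share components with $Z$. We
call $\{\omega'Y>\zeta\}$ the subgroup.

For scalar $Y$, this is the covariate threshold model of Pons \cite{p03} and
of Kosorok and Song \cite{ks07}. Kosorok and Song proved that maximum
likelihood estimates the threshold at rate $n$ and the other parameters
efficiently, and they developed score tests for the existence of a threshold.
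Their estimator and tests scan the order statistics of $Y$.

Interest in subgroups defined by several markers led to the version with
vector $Y$. Tests are given in \cite{fsl17,kls17}, a consistent sieve
estimator for the Cox model in \cite{wk18}, and limit theory in
\cite{dcz22,kcs22}. The scan now runs over roughly $n^{\dim Y}$ halfspaces. It
has been replaced by sieves based on sliced inverse regression \cite{wk18},
non-convex smoothed criteria \cite{sl07} and mixed integer programming
\cite{llss21,kcs22}. These methods do not come with a guarantee of success in
time polynomial in the dimension for general covariate distributions. Hardness
of optimizing a criterion on worst-case data does not settle the matter
either, because the data here follow the model and any procedure may be used.
To our knowledge it has been unknown whether a change-plane in censored
survival data can be fitted, or even detected, in polynomial time.

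We show that the answer depends on how the data were censored. There are three
main results.

First, if censoring is independent of the covariates, then $S$ can be
estimated, and the existence of a change-plane tested, in polynomial time for
every covariate distribution (theorems~\ref{t.est} and~\ref{t.test}). The
function $A$ is unknown, and the coefficients are restricted only by a bound
on the values that $r(X)$ actually takes.

Second, if censoring is only conditionally independent of $T$ given $X$, as
assumed in \cite{ks07}, then no polynomial-time test has worst-case power
exceeding its size (theorem~\ref{t.hard}). This result assumes the hardness of
learning with errors (LWE), the standard assumption of lattice cryptography.
However, the algorithm applies under such censoring if we are told which of
the subjects who failed would have completed follow-up. Thus two experiments
with the same likelihood for the parameters of
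(\ref{model})--(\ref{plane}) differ in tractability. Censoring that is
ignorable for likelihood inference need not be ignorable for computation.

Third, time-dependent covariates, which \cite{ks07} also allow, make the
problem hard without any random censoring (theorem~\ref{t.time}).

Several of our tools come from learning theory. Trimming points of high
leverage was introduced for noisy halfspaces in \cite{bfkv98,dv04}; see also
\cite{dgt19}. Boosting by splitting and merging cells is from
\cite{mm02,k04}. Multiplying the residuals from two regimes to eliminate the
regime label is used in \cite{vsms03,cyc14}. That identity cannot be applied
directly here, since $A$ is unknown and follow-up is finite, so that unbiased
estimates of the powers of $r(X)$ are not available. The main new step is
proposition~\ref{p.key}, which shows that four statistics with a small but
\emph{fixed} bias suffice for arbitrary accuracy.

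The lower bound uses the polynomial lifting of lattice cryptosystems in
\cite{ksh09}, and distributions concentrated near hidden parallel hyperplanes
\cite{dk22,dkmr22,t23}. Varying the spacing of these hyperplanes is an idea of
\cite{dk22,dkmr22}. Hiding a class whose outcome law is a mixture of other
outcome laws appears in \cite{dmrt25}. We obtain such a mixture from
censoring, in the spirit of Tsiatis \cite{t75}, and arrange that the data
follow (\ref{model})--(\ref{plane}) exactly. Other costs of the likelihood and
sufficiency principles are described by Robins and Ritov \cite{rr97} and by
Montanari \cite{m15}.

Section~2 gives the assumptions and section~3 defines the estimator.
Consistency is the subject of section~4, and testing that of section~5.
Section~6 contains the lower bounds and discusses their scope. All proofs are
in section~7.

\section{Data and model assumptions}
We observe $n$ independent copies of $(V,\delta,X)$, where $V=T\wedge C$,
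$\delta=\ind\{T\le C\}$ and $X$ has dimension $d$. Their empirical measure is
$\pp_n$. Model (\ref{model})--(\ref{plane}) holds for $t\in[0,\tau]$. We fix
an integer $M\ge2$ and assume the following.
\begin{itemize}
\item[A:] $T$ and $C$ are independent given $X$, $C\le\tau$, and
$P(C=\tau\mid X)\ge1/M$.
\item[B:] The components of $X$ are integers of absolute value at most $2^b$,
where $b\ge1$.
\item[C1:] $|r(X)|\le M$ almost surely.
\item[C2:] $A$ is continuous and nondecreasing, $A(0)=0$ and
$1/M\le A(\tau)\le M$.
\item[D:] $\Lambda:[0,\infty)\to(0,1]$ has four continuous derivatives and is
real analytic on $(0,\infty)$. Also $\Lambda(0)=1$, $\dot\Lambda<0$, and
$\sup_u u^{c_0}\Lambda(u)<\infty$ for some $c_0>0$.
\end{itemize}
Condition B says that the covariates are recorded with finite precision, their
units being absorbed into the coefficients. Condition C1 does not bound the
linear predictor of one regime at points of the other regime. Condition D
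holds for all four examples in \cite{ks07}. These include the Cox model, the
odds-rate family, and $\Lambda(u)=Ee^{-uW}$ for a positive frailty with
$EW^4<\infty$ and $EW^{-c_0}<\infty$.

The positive results need \emph{one} of two further conditions.
\begin{itemize}
\item[E1:] $C$ is independent of $X$.
\item[E2:] $\ind\{C=\tau\}$ is recorded for every subject.
\end{itemize}
Condition E2 holds, for example, when $C$ is determined by the date of entry
into the study. It adds nothing for a censored subject. For a subject who
fails at time $t$, the added indicator has conditional mean
$P(C=\tau\mid X)/P(C\ge t\mid X)$. It therefore multiplies the likelihood by a
factor free of $(r,A)$.

The letters $K$ and $c$ denote large and small positive constants that depend
only on $(\Lambda,M)$ and may change from line to line.

\section{A polynomial-time estimator}
We describe the estimator under E1. Under E2 it is applied to the subjects
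with $C=\tau$, who form a sample satisfying E1. It uses the observed times
only through comparisons.

\subsection{Four outcome statistics}
Let $t_1,\dots,t_{m_0}$ be the empirical quantiles of the observed failure
times at levels $1/m_0,\dots,1$. For a $4\times m_0$ array $(a_{jl})$, define
\[
W_j=\sum_l a_{jl}\ind\{V\ge t_l\},\qquad
g_j(v)=\sum_l a_{jl}P(C\ge t_l)\Lambda\bigl(A(t_l)e^v\bigr),\qquad j=1,\dots,4.
\]
With the $t_l$ held fixed, $E(W\mid X)=g(r(X))$. Call $g$
\emph{$\iota$-accurate} if $\|g_j-v^j\|_{C^4[-M,M]}\le\iota$ for
$j=1,\dots,4$.

\begin{lemma}\label{l.stat}
For each $\iota>0$ there are an integer $m_0$ and a finite list of rational
arrays such that, with probability at least $1-Ke^{-cn}$, some array in the
list gives an $\iota$-accurate $g$. The list and the constants depend only on
$(\Lambda,M,\iota)$.
\end{lemma}

We take $\iota$ to be the constant in proposition~\ref{p.key} below, which
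depends only on $M$. The list thus has constant length, and we can try all of
its members.

\subsection{Trimming}
Let $\Phi$ be the space of polynomials in $x$ of degree at most four. Let
$\phi(x)$ be the vector of its $N\le(d+1)^4$ monomials. For a finitely
supported law $\mu$, put
$\cK_\mu(x,\tilde x)=\phi(x)'(E_\mu\phi\phi')^{+}\phi(\tilde x)$, where $+$
denotes the Moore--Penrose inverse. The next lemma is a version of the outlier
removal of \cite{bfkv98,dv04}.

\begin{lemma}\label{l.trim}
Let $\epsilon_0<1$ be the reciprocal of a positive integer, and set
\[
J=(N+1)\bigl(N\lceil\log_2(nN2^{8b})\rceil+1\bigr),\qquad B=2NJ/\epsilon_0 .
\]
Given at most $n$ points satisfying condition B, one can compute in polynomial
time a set $R$ containing at least a fraction $1-\epsilon_0$ of them, such
that the empirical law $\mu$ of the retained points has $|\cK_\mu|\le B$ on
its support. The set $R$ is defined by at most $J$ rational quadratic
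inequalities in $\phi(x)$, of bit length polynomial in $d$, $b$ and
$\log(n/\epsilon_0)$.
\end{lemma}

\subsection{Splitting and merging}
For a random vector $U$ and a partition $\cP$ of the covariate space, let
\[
\cE_n(U,\cP)=\sum_{D\in\cP}\frac{\|\pp_n(U\ind\{X\in D\})\|^2}{\pp_n(X\in D)},
\]
with $0/0=0$. Given a target accuracy $\epsilon$, choose reciprocals of
integers $\epsilon_1\asymp\epsilon^2$, $\epsilon_0=\epsilon_1/(8M^2)$ and
$\gamma\asymp\epsilon_1^6/B^4$. The constants of proportionality are small and
depend only on $(\Lambda,M)$. For each array in the list, start from the
trivial partition and repeat the following two steps $\lceil K/\gamma\rceil$
times.
\begin{enumerate}
\item \emph{Split.} For each cell $D$ containing observations, apply
lemma~\ref{l.trim} to them to obtain $R$ and $\mu$. Divide $D$ into
$D\setminus R$, $D\cap R\cap H$ and $(D\cap R)\setminus H$. Here $H$ maximizes
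$\cE_n(W,\cdot)$ among the sets
\[
\{x:\cK_\mu(X_i,x)\ge\cK_\mu(X_i,X_l)\},\qquad X_i,X_l\in D\cap R.
\]
\item \emph{Merge.} Tile $\re^4$ by cubes with rational side between
$\sqrt\gamma/4$ and $\sqrt\gamma/2$. Merge all pieces whose sample means of
$W$ lie in the same cube. A piece without observations is assigned mean zero.
\end{enumerate}
Among all partitions obtained, including the trivial one, let $\hat\cP$
maximize $\cE_n(\ind\{V=\tau\},\cdot)$. Let $\hat D(x)$ be its cell containing
$x$, and let $\hat S_{\rm KM}$ be the Kaplan--Meier estimator from the whole
sample. The estimator is
\begin{equation}\label{estimator}
\hat S(t\mid x)=\hat S_{\rm KM}(t)\,
\frac{\pp_n\{V\ge t\mid X\in\hat D(x)\}}{\pp_n(V\ge t)},
\end{equation}
truncated to $[0,1]$.

\section{Consistency}
The algorithm makes progress because a two-regime predictor cannot vary within
a cell unless one of the four statistics is correlated with a polynomial of
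degree four.

\begin{proposition}\label{p.key}
There are $\iota>0$ and $K<\infty$, depending only on $M$, with the following
property. Let $r$ have the form (\ref{plane}), let $\mu$ be a finitely
supported law on whose support $|r|\le M$, and let $g$ be $\iota$-accurate.
Suppose that, for all $f\in\Phi$ and $j=1,\dots,4$,
\begin{equation}\label{hyp}
\max_{\operatorname{supp}\mu}|f|\le B\,E_\mu|f|,\qquad
|\cov_\mu(f,g_j(r))|\le\kappa\,E_\mu|f| .
\end{equation}
Then $\var_\mu(r)^3\le KB\kappa$.
\end{proposition}

The bound has no additive term in $\iota$. For this reason the unknown $A$
only has to be accounted for to constant accuracy. We obtain uniform
consistency in polynomial time:

\begin{theorem}\label{t.est}
There are an absolute constant $k_0$ and a constant $K_0=K_0(\Lambda,M)$ such
that the following holds for all $\epsilon,p\in(0,1/4)$. Assume A--D and
either E1 or E2. Given
\[
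n=\bigl\lceil K_0\{db\,\epsilon^{-1}\log(1/p)\}^{k_0}\bigr\rceil
\]
observations, the estimator $\hat S$ can be computed and evaluated in time
$K_0n^{k_0}$. With probability at least $1-p$,
\[
\int\sup_{0\le t\le\tau}|\hat S(t\mid x)-S(t\mid x)|\,dP_X(x)\le\epsilon .
\]
\end{theorem}

\begin{remark}
The theorem concerns the survival function, since $(\omega,\zeta)$ need not be
identifiable under our conditions. The estimate is not itself of the form
(\ref{plane}). The exponent given by the proof is large, and we do not claim
the rates that maximum likelihood attains in regular models of fixed
dimension.
\end{remark}

\section{Test for the presence of a change-plane}
Consider $H_0:\alpha=0,\ \eta=0$, with $\beta$ and $A$ unknown. We measure
departure from $H_0$ by
\[
\Delta(P)=\inf_{\ell\ {\rm affine}}E\min\{1,|r(X)-\ell(Z)|\},
\]
which is zero under $H_0$. The test does not involve the parameters
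$(\omega,\zeta)$, which are unidentified under $H_0$.

From one half of the data compute $\hat S$ with accuracy $c\epsilon$. Truncate
$\hat S(\tau\mid x)$ to $[\Lambda(Me^M),\Lambda(e^{-M}/M)]$, and let
$\hat r(x)$ be $\log\Lambda^{-1}\{\hat S(\tau\mid x)\}$ evaluated to accuracy
$c\epsilon$. On the other half, reject $H_0$ if
\[
\min_{\ell\ {\rm affine}}\pp_n|\hat r(X)-\ell(Z)|>\epsilon/2 .
\]
This minimization is a linear program.

\begin{theorem}\label{t.test}
Assume A--D and either E1 or E2. Assume also that $\Lambda$ can be evaluated
on compact sets to accuracy $h$ in time polynomial in $1/h$. With a sample
size of the form in theorem~\ref{t.est}, the test runs in polynomial time, has
size at most $p$, and has power at least $1-p$ whenever
$\Delta(P)\ge\epsilon$.
\end{theorem}

\section{Computational lower bounds}
Let $\chi_k$ be the law of the integer nearest to a $N(0,k)$ variable, and let
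$q$ be prime. Draw $s\in\zz^k$ with independent $\chi_k$ components. An LWE
sample with secret $s$ is
\[
y=(a,\ a's+e\bmod q)\in\zz_q^{k+1},
\]
where $a$ is uniform on $\zz_q^k$ and $e\sim\chi_k$ is independent of $a$.
\begin{itemize}
\item[LWE:] For all polynomially bounded sequences of sample sizes $n_k$ and
primes $q_k\ge k^2$, every sequence of circuits of polynomial size has
advantage $o(1)$ in distinguishing $n_k$ LWE samples with a common secret from
$n_k$ independent uniform vectors.
\end{itemize}
By \cite{r09,acps09}, this follows if the length of the shortest vector of a
lattice is hard in the worst case for quantum circuits to approximate within
polynomial factors. Below, a \emph{polynomial-time test} is any sequence of
possibly randomized circuits of size polynomial in $d$. Its input consists of
the covariates and any encoding of $(V_i,\delta_i)_{i\le n}$ by polynomially
many bits.

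\subsection{Covariate-dependent censoring}
Conditionally independent censoring can make an equal mixture of high-risk and
low-risk subjects look exactly like a homogeneous population.

\begin{lemma}\label{l.mask}
Under D there are $\tau>0$ and censoring laws $G_{-1},G_0,G_1$ on $[0,\tau]$,
each with an atom at $\tau$, with the following property. Let $\cL_j$ be the
law of $(V,\delta)$ when $P(T>t)=\Lambda\{(1+j/2)t\}$ and $C\sim G_j$ is
independent of $T$. Then $\cL_0=(\cL_{-1}+\cL_1)/2$. Moreover,
$\delta+\log\Lambda(V)$ has mean zero under $\cL_0$ and positive mean under
$\cL_1$.
\end{lemma}

In the Cox model one can take $G_j$ to have hazard $1-j/2$ before $\tau$. The
next theorem uses this mixture to conceal a change-plane.

\begin{theorem}\label{t.hard}
Assume LWE and let $\Lambda$ satisfy D. There are $\tau$ and $M$, depending
only on $\Lambda$, such that the following holds for every $a_0\in(0,1)$ and
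every sample size $n=n_d$ bounded by a polynomial in $d$. For all large $d$
there are a law $P_0$ and a finite family $\cQ$, all satisfying A--C2 with
$A(t)=t$, $\beta=0$ and $b=O(\log d)$, such that:
\begin{enumerate}
\item[(i)] Under $P_0$, $\alpha=0$, $\eta=0$ and $C$ is independent of $X$.
\item[(ii)] Under each $P\in\cQ$, the subgroup has probability between
$d^{-a_0}$ and $1/2$, and $\Delta(P)\ge d^{-a_0}$. The factor $e^{r(X)}$ is
$1/2+o(1)$ on half of the subgroup and $3/2+o(1)$ on the other half.
\item[(iii)] Every polynomial-time test $\varphi$ based on $n$ observations
satisfies
\[
\min_{P\in\cQ}E_P\varphi\le E_{P_0}\varphi+o(1).
\]
\item[(iv)] If $n/d^{1+2a_0}\to\infty$, the test that rejects when
\[
\sup_{\omega,\zeta}\bigl|\pp_n\bigl[\ind\{\omega'Y>\zeta\}
\{\delta+\log\Lambda(V)\}\bigr]\bigr|>c\,d^{-a_0}
\]
has size tending to zero under $P_0$ and power tending to one uniformly over
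$\cQ$.
\end{enumerate}
\end{theorem}

For the Cox model, the statistic in (iv) is the supremum of the score for
$\alpha$, a multivariate analogue of the test in \cite{ks07}. The obstacle in
(iii) is therefore purely computational. By theorem~\ref{t.test} it
disappears, for the same laws and a sufficiently large polynomial $n$, once
$\ind\{C=\tau\}$ is recorded.

\subsection{Time-dependent covariates}
Now let $Z$ depend on time, so that (\ref{model}) becomes
$S(t\mid X)=\Lambda(\int_0^te^{r(u,X)}dA(u))$, as in \cite{ks07}. The vector
$Y$ remains fixed in time. We need only covariates that are products of
baseline variables and two fixed smooth functions of time, so a test can be
given the baseline variables.

\begin{theorem}\label{t.time}
Assume LWE and D. With such covariates and $C\equiv\tau$, there are for every
$a_0$ and $n$ as in theorem~\ref{t.hard} a law $P_0$ and a family $\cQ$
satisfying (i) and (iii). Under each $P\in\cQ$ the subgroup has probability
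between $d^{-a_0}$ and $1/2$. On its two halves, the probability of failure by
time $\tau$ is $1/2+o(1)$ and $3/2+o(1)$ times that outside it. Part (iv)
holds with $\delta-1+\Lambda(\tau)$ in place of $\delta+\log\Lambda(V)$.
\end{theorem}

\begin{corollary}\label{c.est}
Assume LWE and D, and let $M$ be large enough. If E1 and E2 are both dropped,
no estimator with sample size and running time polynomial in
$(d,b,1/\epsilon)$ has the accuracy in theorem~\ref{t.est}, even for $p=1/5$.
The same holds under E1 if $Z$ may depend on time.
\end{corollary}

\begin{remark}
In the hard examples the effect has constant size, but the subgroup shrinks
slowly with $d$. Also, if the covariates are scaled to $[-1,1]$, then
$\|\eta\|_1$ grows polynomially with $n$ and $d$, although $r(X)$ stays
bounded. Some such growth is necessary for this testing problem. In the Cox
model with $A(t)=t$ and $\beta=0$,
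\[
E\{(\alpha+\eta'Z_2)(\delta-V)\}=E\{r(e^r-1)V\}\ge c\,Er^2,
\]
so one of the ordinary scores $\pp_n(\delta-V)$ and $\pp_n\{Z_j(\delta-V)\}$
has absolute mean at least $c\,Er^2/(|\alpha|+\|\eta\|_1)$. We do not know
whether estimation under condition A alone is hard when both the scaled
covariates and the coefficients are bounded, or when $\epsilon$ is fixed.
\end{remark}

\section{Proofs}

\begin{proof}[Proof of lemma~\ref{l.stat}]
We first show that the functions $v\mapsto\Lambda(se^v)$, $0<s<1/M$, span a
dense subspace of $C^4[-M,M]$. A continuous functional annihilating them
defines a compactly supported distribution $\Psi$ on $\re$. Put
$F(y)=\Lambda(e^y)$. The function $y\mapsto\langle\Psi,F(y+\cdot)\rangle$ is
real analytic and vanishes for $y<-\log M$, so it vanishes everywhere. Let $h$
be the convolution of $\Psi$ with a smooth compactly supported function, and
let $F_*(y)=e^{c_0y/2}F(y)$. Then
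\[
\int F_*(y+v)\,e^{-c_0v/2}h(v)\,dv=0\quad\text{for all }y.
\]
By D, $F_*$ is positive and integrable, so its Fourier transform is nonzero
near the origin. The Fourier transform of $e^{-c_0v/2}h(v)$ is entire and must
vanish there, so $h=0$. Hence $\Psi=0$, and density follows from the
Hahn--Banach theorem.

Choose distinct $s_1,\dots,s_m\in(0,1/M)$ and numbers $a^*_{ji}$ such that
$\sum_ia^*_{ji}\Lambda(s_ie^v)$ is within $\iota/3$ of $v^j$ in $C^4$, for
$j=1,\dots,4$. Choose disjoint intervals $I_i\subset(0,1/M)$ around the $s_i$
such that the error stays below $2\iota/3$ when each $s_i$ moves within $I_i$.
Conditions A, C1, C2 and D give $P\{\delta=1,A(V)\in I_i\}\ge c_1$, with
$c_1>0$ depending only on $(\Lambda,M,\iota)$.

By Hoeffding's inequality, with probability at least $1-Ke^{-cn}$ each of
these events contains at least $c_1n/2$ observations. These are consecutive
among the ordered failure times. If $m_0\ge4/c_1$ and $n\ge4/c_1$, each such
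block therefore contains one of the quantiles, say $t_{l(i)}$. Set
$a_{j,l(i)}=a^*_{ji}/P(C\ge t_{l(i)})$ and set the other entries to zero. All
entries are bounded by $M\max|a^*_{ji}|$. Rounding them to a sufficiently fine
fixed grid adds at most $\iota/3$ to the error.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.trim}]
Let there be $m$ points, and put $h=NJ/(\epsilon_0m)$. At stage $j$, let
$\Sigma_j$ be the sum of $\phi\phi'$ over the remaining points. Their
leverages $\phi'\Sigma_j^+\phi$ sum to at most $N$. Stop if all leverages are
at most $2h$. Otherwise delete the points with leverage above $h$. This
deletes at most $N/h=\epsilon_0m/J$ points.

Suppose that $\Sigma_{j+1}$ and $\Sigma_j$ have equal rank, and hence equal
range. If $\Sigma_{j+1}\succeq\Sigma_j/2$, the procedure stops at stage $j+1$.
If not, then since $\Sigma_{j+1}\preceq\Sigma_j$, the product of the nonzero
eigenvalues has at least halved. Up to sign, this product is a coefficient of
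the characteristic polynomial of an integer matrix. It thus lies between $1$
and $(nN2^{8b})^N$. The rank drops at most $N$ times, so there are at most $J$
deletion steps. At termination $\cK_\mu(x,x)\le2hm=B$ on the support of $\mu$.
The Cauchy--Schwarz inequality gives the bound off the diagonal. The claims on
time and bit length follow from exact rational linear algebra.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p.key}]
Expectations are under $\mu$. The constants $K$ depend only on $M$, and not on
$\iota$ once $\iota$ is small. Since the support is finite, there are affine
functions $r_-,r_+,\ell$ such that, on the support, $\ell\ne0$, $r=r_-$ where
$\ell<0$, and $r=r_+$ where $\ell>0$. Put $m=Er$ and
$\sigma^2=\var(r)\le M^2$. Taking $f=1$ in (\ref{hyp}) shows that $B\ge1$. We
may therefore assume $\sigma>0$ and $\kappa\le\iota\sigma^2$, as otherwise the
conclusion is immediate once $\iota$ has been fixed.

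Let $\pi$ be the monic quadratic with $E\pi(r)=E\{r\pi(r)\}=0$. Then
$\pi(m)=-\sigma^2$, so $\pi$ has real roots $v_1<v_2$. They lie in $[-M,M]$.
Indeed, $E\{(r-v_1)^2(r-v_2)\}=0$, so $v_2>M$ would force $r$ to be constant,
and the same argument applies to $v_1$. Since $\pi$ has the smallest norm among
monic quadratics,
\begin{equation}\label{rho}
\rho\equiv E\pi(r)^2\le E(r-m)^4\le4M^2\sigma^2 .
\end{equation}

\emph{Step 1: making the bias proportional to $\pi^2$.} Let $\Gamma$ be the
linear map with $\Gamma1=1$ and $\Gamma v^j=g_j$. Then
$\|\Gamma Q-Q\|_{C^4}\le K\iota\|Q\|_{C^4}$ for polynomials $Q$ of degree at
most four. Let $\Pi$ be cubic Hermite interpolation at the double nodes
$v_1,v_2$. By Newton's formula, $\Pi$ is bounded on $C^4[-M,M]$ uniformly in
the nodes. For small $\iota$, the equation
\[
Q_1+\Pi(\Gamma Q_1-Q_1)=-\Pi(\Gamma Q-Q)
\]
thus has a cubic solution with $\|Q_1\|_{C^4}\le K\iota\|Q\|_{C^4}$. The
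function $\Gamma(Q+Q_1)-Q$ is annihilated by $\Pi$ and has $C^4$ norm at most
$K\iota\|Q\|_{C^4}$. The interpolation remainder formula gives
\begin{equation}\label{hermite}
|\Gamma(Q+Q_1)-Q|\le K\iota\|Q\|_{C^4}\,\pi^2\quad\text{on }[-M,M].
\end{equation}

Let $f,\bar f\in\Phi$ satisfy $|f|\le\bar f$ on the support, and let
$\|Q\|_{C^4}\le K$. By (\ref{hyp}) and (\ref{hermite}),
\[
|\cov(f,Q(r))|\le K\kappa E\bar f+K\iota\bigl[E\{\bar f\pi(r)^2\}+\rho E\bar f\bigr].
\]
Apply this with $f=\bar f$ and $Q=\pi^2$. For small $\iota$ it gives
$E\{\bar f\pi(r)^2\}\le K(\rho+\kappa)E\bar f$. Substituting back, we obtain
\begin{equation}\label{transfer}
|\cov(f,Q(r))|\le K(\iota\rho+\kappa)E\bar f .
\end{equation}

\emph{Step 2: $r$ is nearly two-valued.} Since $(r-r_-)(r-r_+)=0$, subtracting
this product from $\pi(r)$ gives
\begin{equation}\label{identity}
\pi(r)=f_0+f_1(r-m),
\end{equation}
where
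\[
f_0=-\sigma^2-(r_--m)(r_+-m),\qquad f_1=r_-+r_+-v_1-v_2 .
\]
These are polynomials in $x$ of degrees at most two and one. Put
$L=E(f_0^2+f_1^2)$. Square (\ref{identity}) and apply (\ref{transfer}) with
$\bar f=f_0^2+f_1^2$ to the terms $f_0f_1(r-m)$ and $f_1^2(r-m)^2$. This gives
\[
\rho\ge Ef_0^2+\sigma^2Ef_1^2-K(\iota\rho+\kappa)L .
\]
Here $\iota\rho+\kappa\le K\iota\sigma^2$ by (\ref{rho}), whereas
$Ef_0^2+\sigma^2Ef_1^2\ge\sigma^2L/M^2$. For small $\iota$ it follows that
\begin{equation}\label{fbound}
Ef_0^2+\sigma^2Ef_1^2\le2\rho,\qquad L\le8M^4 .
\end{equation}
Next multiply (\ref{identity}) by $\pi(r)$. By the orthogonality of $\pi$, and
by (\ref{transfer}) with $\bar f=1+f_0^2+f_1^2$,
\[
\rho=\cov(f_0,\pi(r))+\cov(f_1,(r-m)\pi(r))\le K(\iota\rho+\kappa).
\]
We now fix $\iota$ small enough for this and the earlier steps. Then
$\rho\le K\kappa$.

\emph{Step 3: using the hyperplane.} Call a support point good if
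$|f_0|\le\sigma^2/2$ and $|f_1|\le1$. By (\ref{fbound}) and Markov's
inequality, the other points have probability at most $K\kappa/\sigma^4$. At a
good point, $(r_--m)(r_+-m)\le-\sigma^2/2$, so $m$ lies strictly between $r_-$
and $r_+$. Also $|r_-+r_+|\le2M+1$ and $|r|\le M$, so both $r_-$ and $r_+$ are
within $5M$ of $m$. Hence $|r-m|\ge\sigma^2/(10M)$, and $r-m$ has the sign of
the quadratic polynomial $f=(r_+-r_-)\ell$. The first bound in (\ref{hyp})
controls the contribution of the other points, and so
\[
\cov(f,r)=E\{f(r-m)\}\ge
\Bigl(\frac{\sigma^2}{10M}-\frac{KB\kappa}{\sigma^4}\Bigr)E|f| .
\]
On the other hand, (\ref{transfer}) with the constant $\bar f=BE|f|$ gives
$\cov(f,r)\le KB\kappa E|f|$. If $E|f|>0$, these inequalities yield
$\sigma^6\le KB\kappa$. If $E|f|=0$, there are no good points. Then
$\sigma^4\le K\kappa$, and the conclusion again holds.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.est}]
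Under E2, at least $n/(2M)$ subjects have $C=\tau$, except with probability
$e^{-cn}$. They are independent draws from the same survival model with
$C\equiv\tau$ and a covariate law $P_X^*$ satisfying $dP_X/dP_X^*\le M$. After
replacing $\epsilon$ by $\epsilon/M$ and $p$ by $p/2$, it suffices to treat E1.

Since $\|W\|\le K$, every partition formed has at most $K\gamma^{-2}$ cells.
There are $O(1/\gamma)$ rounds, and at most $n^2$ candidate splits per cell.
The bound on the running time follows from lemma~\ref{l.trim}.

\emph{Step 1: uniform convergence.} To find the cell of a point $x$, one
evaluates at most $J+1$ stored inequalities per round and looks up the merged
label. Thus every set that the algorithm can examine is decided by a Boolean
circuit of size at most $s=K(db\epsilon^{-1}\log n)^{O(1)}$, with an absolute
exponent. There are $\exp\{O(s\log s)\}$ such circuits. Apply the
Dvoretzky--Kiefer--Wolfowitz inequality to each corresponding set $D$ and take
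a union bound. With probability at least $1-p/4$, for all these $D$ and all
$t,v$,
\[
|(\pp_n-P)(X\in D,V\ge t)|+|(\pp_n-P)(X\in D,r(X)\ge v)|\le\nu,
\]
where $\nu=K[\{s\log s+\log(1/p)\}/n]^{1/2}$. For suitable $k_0$ and $K_0$ we
have $\nu\le c\gamma^3$, with $c$ as small as we wish. We work on this event
and on the event of lemma~\ref{l.stat}.

Uniformity in $t$ gives $\|\pp_n(W\ind_D)-P\{g(r)\ind_D\}\|\le K\nu$, even
though the $t_l$ depend on the data. Integration by parts gives
$|(\pp_n-P)\{h(r)\ind_D\}|\le K\nu$ when $h(v)$ is $g_j(v)$, $v$ or $v^2$. The
map $(u,w)\mapsto\|u\|^2/w$ is Lipschitz on the cone $\|u\|\le Kw$. Write
$\cE$ for the population version of $\cE_n$. Write $v_n(\cP)$ and $v(\cP)$ for
the empirical and population means of the within-cell variance of $r$. Let
$h_\tau(v)=P(C=\tau)\Lambda\{A(\tau)e^v\}$. Summing over cells, we find that
for every partition examined, each of
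\begin{equation}\label{close}
\begin{gathered}
|\cE_n(W,\cP)-\cE_n(g(r),\cP)|,\qquad |v_n(\cP)-v(\cP)|,\\
|\cE_n(\ind\{V=\tau\},\cP)-\cE(h_\tau(r),\cP)|
\end{gathered}
\end{equation}
is at most $K\nu\gamma^{-2}\le\gamma/2$.

\emph{Step 2: progress.} Consider the run with an $\iota$-accurate $g$, and a
round that starts with $v_n(\cP)\ge\epsilon_1$. For a cell $D$, let $\mu$ be
its trimmed empirical law, $\sigma_D^2=\var_\mu(r)$ and
$w_D=\pp_n(X\in D\cap R)$. Since $|r|\le M$,
\[
\sum_Dw_D\sigma_D^2\ge v_n(\cP)-4M^2\epsilon_0\ge\epsilon_1/2 .
\]
On the support of $\mu$, every $f\in\Phi$ satisfies
$f(x)=E_\mu\{f(X)\cK_\mu(X,x)\}$. Hence (\ref{hyp}) holds with
\[
\kappa=\max_{X_i\in D\cap R}\max_j|\cov_\mu\{\cK_\mu(X_i,\cdot),g_j(r)\}| .
\]
Proposition~\ref{p.key} gives $\kappa\ge c\sigma_D^6/B$. On the support,
$\cK_\mu=-B+\int_{-B}^B\ind\{\cK_\mu\ge u\}\,du$. So some candidate $H$ and
some $j$ satisfy $|\cov_\mu\{\ind_H,g_j(r)\}|\ge c\sigma_D^6/B^2$.

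Separating $D\setminus R$ does not decrease $\cE_n(g(r),\cdot)$. Splitting
$D\cap R$ by $H$ increases it by at least $w_D$ times the square of this
covariance. By Jensen's inequality the total increase is at least
\[
cB^{-4}\sum_Dw_D\sigma_D^{12}\ge cB^{-4}(\epsilon_1/2)^6\ge4\gamma,
\]
where the last inequality fixes the constant in $\gamma$. By (\ref{close}),
the splits actually chosen increase $\cE_n(W,\cdot)$ by at least $3\gamma$.
Merging decreases it by at most the squared diameter of a cube, which is at
most $\gamma$. Since $0\le\cE_n(W,\cdot)\le K$, this cannot continue through
all the rounds. Some partition $\cP^*$ therefore has $v_n(\cP^*)<\epsilon_1$,
and so $v(\cP^*)\le2\epsilon_1$.

\emph{Step 3: the survival function.} The mean within-cell variance of
$h_\tau(r)$ is $Eh_\tau(r)^2-\cE(h_\tau(r),\cP)$. By (\ref{close}), its value
at $\hat\cP$ exceeds that at $\cP^*$ by at most $\gamma$. Since
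$c\le|\dot h_\tau|\le K$ on $[-M,M]$, the variances of $r$ and $h_\tau(r)$ are
comparable on every cell. Hence $v(\hat\cP)\le K\epsilon_1$.

The function $P(V\ge t\mid X=x)=P(C\ge t)S(t\mid x)$ is Lipschitz in $r(x)$,
uniformly in $t$. Also, for each cell,
\[
P(X\in D)\sup_t|\pp_n(V\ge t\mid X\in D)-P(V\ge t\mid X\in D)|\le2\nu .
\]
It follows that
\[
\int\sup_t\bigl|\pp_n\{V\ge t\mid X\in\hat D(x)\}-P(C\ge t)S(t\mid x)\bigr|\,dP_X(x)
\le K\sqrt{\epsilon_1}.
\]
The inequality of \cite{blm99} states that, for an absolute constant $K_1$ and
all $u>0$,
\[
P\Bigl\{\sqrt n\sup_tP(C>t)\,|\hat S_{\rm KM}(t)-P(T>t)|>u\Bigr\}\le2.5e^{-2u^2+K_1u}.
\]
Here $P(C>t)\ge1/M$ for $t<\tau$, and almost surely no failure occurs at
$\tau$. Moreover $P(V\ge\tau)\ge c$. So, with probability at least $1-p/4$,
the ratio $\hat S_{\rm KM}(t)/\pp_n(V\ge t)$ is within $K\nu$ of $1/P(C\ge t)$
on $[0,\tau]$. The error of (\ref{estimator}) is thus at most
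$K\sqrt{\epsilon_1}\le\epsilon$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.test}]
The map $\log\Lambda^{-1}$ is Lipschitz on the truncation interval, which
contains $S(\tau\mid X)$. By theorem~\ref{t.est}, with probability at least
$1-p/2$,
\[
\int|\hat r-r-\log A(\tau)|\,dP_X\le\epsilon/8 .
\]
Condition on a first half of the data for which this holds. Under $H_0$, the
choice $\ell(Z)=\beta'Z+\log A(\tau)$ has bounded absolute residuals with mean
at most $\epsilon/8$. Hoeffding's inequality then gives the bound on the size.

If $\Delta(P)\ge\epsilon$, then $E\min\{1,|\hat r-\ell|\}\ge7\epsilon/8$ for
every affine $\ell$. Now
$\min\{1,|\hat r-\ell|\}=\int_0^1\ind\{|\hat r-\ell|>u\}\,du$. The sets in
this integral are unions of two halfspaces in the variables $(Z,\hat r)$, and
form a class of Vapnik--Chervonenkis dimension $O(d)$. Their empirical
probabilities are therefore uniformly within
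$K[\{d+\log(1/p)\}/n]^{1/2}\le\epsilon/4$ of the true ones, with probability
at least $1-p/2$ \cite{vw96}. On that event the statistic is at least
$5\epsilon/8$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.mask}]
Let $\lambda_j$ be the hazard function of $\Lambda\{(1+j/2)t\}$. The
differences $\lambda_1-\lambda_0$ and $\lambda_0-\lambda_{-1}$ are
continuously differentiable, and both equal $c_1=-\dot\Lambda(0)/2>0$ at zero.
Choose $\tau$ so that they are positive on $[0,\tau]$. Define
\[
H_1(t)=e^{-Lt}\frac{\lambda_0(t)-\lambda_{-1}(t)}{c_1},\quad
H_{-1}(t)=e^{-Lt}\frac{\lambda_1(t)-\lambda_0(t)}{c_1},\quad
H_0=\frac{H_{-1}+H_1}2 .
\]
For a large constant $L$, each ratio $H_j(t)/\Lambda\{(1+j/2)t\}$ starts at
one, decreases, and stays positive on $[0,\tau]$. Take it to be $P(C\ge t)$
under $G_j$, with the remaining mass at $\tau$.

Under $\cL_j$ we then have $P(V\ge t)=H_j(t)$, and observed failures have
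subdensity $H_j\lambda_j$. These two functions determine $\cL_j$. Since
$H_1(\lambda_1-\lambda_0)=H_{-1}(\lambda_0-\lambda_{-1})$, we have
$H_{-1}\lambda_{-1}+H_1\lambda_1=2H_0\lambda_0$, which proves the mixture
identity. Finally, the mean of $\delta+\log\Lambda(V)$ under $\cL_j$ is
$\int_0^\tau H_j(\lambda_j-\lambda_0)\,dt$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.hard}]
Put $k=\lfloor d^{a_0/3}\rfloor$ and $\theta=1/(nk^3)$. Take a prime $q$
between $\theta^{-5}$ and $2\theta^{-5}$. Both $n$ and $q$ are polynomially
bounded in $k$. Let $\Omega=[-1/2,1/2)^{k+1}$, and let $\mathbf e$ be the last
coordinate vector.

\emph{Step 1: turning a vector into a survival record.} Given
$y\in\zz_q^{k+1}$, draw independent uniform variables
\[
\sigma\in\{-1,1\},\qquad U\in[0,1)^{k+1},\qquad
U_0\in[-\theta^3,\theta^3],\qquad \lambda\in[1,1+\theta].
\]
Define $u\in\Omega$, $x$ and $Z$ coordinatewise by
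\[
u\equiv(y+U)/q+(\sigma\theta^2+U_0)\mathbf e\pmod1,\qquad
x=u/\lambda,\qquad Z=\lfloor\theta^{-5}x\rfloor .
\]
Take $Z_2=Z$. Let $Y$ consist of all monomials of degrees one and two in $Z$,
padded with zeros so that $X=(Z,Y)$ has dimension $d$. Then $b=O(\log d)$.
Finally, draw $(V,\delta)$ from $\cL_\sigma$.

If $y$ is uniform, then $u$ is uniform and independent of $(\sigma,\lambda)$.
By lemma~\ref{l.mask}, $(V,\delta)$ has law $\cL_0$ and is independent of $X$.
This defines $P_0$ and proves (i).

\emph{Step 2: the alternatives.} Let $y$ be an LWE sample, and put $w=(-s,1)$.
With probability $1-o(1)$ the secret satisfies $2\le\|s\|_\infty\le k$. Fix
such an $s$, so that $\|w\|_1\le2k^2$. The first $k$ coordinates of $u$ are
uniform. Together with
\begin{equation}\label{phase}
w'u\equiv\sigma\theta^2+U_0+(e+w'U)/q\pmod1
\end{equation}
they determine $u$. If $|e|\le k$, the last term in (\ref{phase}) is at most
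$3k^2\theta^5$ in absolute value. Because $U_0$ is uniform on an interval of
length $2\theta^3$, deleting that term changes the joint law of
$(\sigma,\lambda,u)$ by at most $\theta+2e^{-k/2}$ in total variation.

From now on we use the law with the term deleted. Given $\sigma$, the vector
$u$ then has density
\[
(2\theta^3)^{-1}\ind\{u\in\Omega,\ w'u\in I_\sigma+\zz\},\qquad
I_\sigma=[\sigma\theta^2-\theta^3,\ \sigma\theta^2+\theta^3].
\]
Each coordinate of $u$ is uniform, including the last because $s\ne0$. Let $J$
now denote the integer nearest to $w'u$, and put
\[
\xi=\theta^3w'Z=\theta^{-2}w'x+O(k^2\theta^3).
\]
If $J=0$, then $\xi=\sigma+O(\theta)$. If $J\ne0$, then $|w'x|\ge1/2$ and
$|\xi|>2$. Thus $\{J=0\}=\{\xi^2<4\}$, which is a halfspace in $Y$.

Define $P_w$ by giving $X$ the law just described, and taking $A(t)=t$ and
\[
r(X)=(\alpha+\eta_1\xi)\ind\{\xi^2<4\},\qquad
\alpha\pm\eta_1=\log(1\pm1/2).
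\]
Given $X$, let $C$ be independent of $T$. Its law is
$G_{\operatorname{sign}\xi}$ in the subgroup and $G_0$ outside it. Then $P_w$
satisfies (\ref{model}), (\ref{plane}) and A--C2 exactly, with $M$ depending
only on $\Lambda$. Let $\cQ$ consist of these laws.

\emph{Step 3: the generated record is close to $P_w$.} On $\{J=0\}$, $x$
determines $\sigma$, so the generated outcome has conditional law
$\cL_\sigma$. This is within $K\theta$ in total variation of its conditional
law under $P_w$, since $r=\log(1+\sigma/2)+O(\theta)$. On $\{J\ne0\}$, the
generated outcome has conditional law
\[
\cL_0+E(\sigma\mid x)(\cL_1-\cL_{-1})/2,
\]
while under $P_w$ it has law $\cL_0$. We show that the random dilation makes
$E(\sigma\mid x)$ small there.

The density of $x$ given $\sigma=j$ is
\[
p_j(x)=\frac1{2\theta^4}\int_1^{1+\theta}l^{k+1}
\ind\{lx\in\Omega\}\,\ind\{l\,w'x\in I_j+\zz\}\,dl .
\]
Except on an event of probability $O(k\theta)$, we have
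$\|u\|_\infty<1/2-\theta$ and $\lambda\in[1+8\theta^2,1+\theta-8\theta^2]$.
Suppose that this holds and that $J\ne0$. For every $l\in[1,1+\theta]$ we then
have $lx\in\Omega$ and $|l\,w'x-J|\le\theta k^2+2\theta^2<1/4$. So the
integral is over those $l$ with $l\,w'x\in J+I_j$. For either sign $j$, the
real numbers $l$ with this property form an interval of length
$2\theta^3/|w'x|$. It lies within distance
$(2\theta^2+2\theta^3)/|w'x|\le8\theta^2$ of $\lambda$, and hence inside
$[1,1+\theta]$. The two intervals have equal length, so
\[
(1+\theta)^{-k-1}\le p_1(x)/p_{-1}(x)\le(1+\theta)^{k+1},
\]
and $|E(\sigma\mid x)|=O(k\theta)$.

It follows that the $n$ records generated from LWE samples are within
$O(nk\theta+ne^{-k/2})=o(1)$ in total variation of a sample from $P_w$,
uniformly in $w$.

\emph{Step 4: proof of (iii).} Suppose that
$\min_wE_{P_w}\varphi-E_{P_0}\varphi$ stays above a positive constant along a
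sequence of dimensions. We may take the corresponding $k$ to be distinct. By
steps 1--3, applying $\varphi$ to the generated records distinguishes LWE
samples from uniform vectors with constant advantage.

The variables $(\sigma,U,U_0,\lambda,V,\delta)$ for the $n$ records are
independent of the input vectors. By averaging, we can fix them, and any
randomness in $\varphi$, without reducing the advantage. Each coordinate of
$Z$ is then a function of one coordinate of $y$, which can be stored in a
table with $q$ entries. The result is a circuit of polynomial size,
contradicting LWE.

\emph{Step 5: proof of (ii).} Let $h$ be the density of $w'\tilde u$ for
$\tilde u$ uniform on $\Omega$. As a convolution of centered uniform
densities, $h$ is symmetric and unimodal. It is supported in $[-k^2,k^2]$ and
bounded by $1/\|w\|_\infty\le1/2$. For $|t|\le1/2$ this gives
$1\le1/2+2k^2h(t)$. Now $P(J=0\mid\sigma)$ is the average of $h$ over
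$I_\sigma$. It does not depend on $\sigma$, and
\[
1/(4k^2)\le P(J=0)\le1/2 .
\]
This proves all of (ii) except the bound on $\Delta$.

For that bound, generate $X^+$ and $X^-$ with $\sigma=1$ and $\sigma=-1$,
using the same $U_0$, $\lambda$ and first $k$ coordinates of $u$. Except with
probability $2\theta^2$, we have $u^+-u^-=2\theta^2\mathbf e$. In that case
the two records have the same $J$, and
$Z^+-Z^-=2\theta^{-3}\{1+O(\theta)\}\mathbf e$. For each affine $\ell$ there
is thus a constant $c_\ell$ with
\[
\ell(Z^+)-\ell(Z^-)=c_\ell\{1+O(\theta)\},\qquad
r(X^+)-r(X^-)=\{\log3+O(\theta)\}\ind\{J=0\}.
\]
If $|c_\ell|\le1/2$, the two values of $r-\ell$ differ by at least $2/5$ on
$\{J=0\}$. If $|c_\ell|>1/2$, they do so on $\{J\ne0\}$. Therefore, for large
$d$,
\[
\Delta(P_w)\ge\frac15\Bigl(\frac1{4k^2}-2\theta^2\Bigr)\ge d^{-a_0}.
\]

\emph{Step 6: proof of (iv).} Under $P_0$ every average in the supremum has
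mean zero. Under $P_w$, the set $\{(\xi-1)^2<1\}$ is a halfspace in $Y$ of
probability at least $d^{-a_0}/2$. On it, the conditional mean of
$\delta+\log\Lambda(V)$ is bounded below by a positive constant, by
lemma~\ref{l.mask}. This variable is bounded, and the halfspaces have
Vapnik--Chervonenkis dimension at most $d+1$. The expected supremum of the
centered averages is therefore $O(\sqrt{d/n})=o(d^{-a_0})$ \cite{vw96}, which
proves (iv).
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.time}]
Let $F_j=(1+j/2)(1-\Lambda)$ for $j=-1,0,1$, and choose $\tau>0$ with
$F_0(\tau)\le1/2$. Redefine $\cL_j$ as the law of $(V,\delta)$ when
$C\equiv\tau$ and $P(T\le t)=F_j(t)$ on $[0,\tau]$. Again
$\cL_0=(\cL_{-1}+\cL_1)/2$. By D, the functions
\[
r_j(t)=\log\frac{d}{dt}\Lambda^{-1}\{1-F_j(t)\}
\]
are continuously differentiable on $[0,\tau]$. They satisfy
$\Lambda(\int_0^te^{r_j(u)}du)=1-F_j(t)$, and $r_0=0$.

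Put $h_0=(r_1+r_{-1})/2$ and $h_1=(r_1-r_{-1})/2$. With $Z$, $Y$ and $\xi$ as
in the previous proof, use the regression covariates $(h_0(t),h_1(t)Z)$ and
set
\[
r(t,X)=\{h_0(t)+h_1(t)\xi\}\ind\{\xi^2<4\}.
\]
In the subgroup, $r(t,X)=r_\sigma(t)+O(\theta)$ uniformly in $t$. The
conditional outcome law there is thus within $K\theta$ of $\cL_\sigma$ in
total variation. Outside the subgroup it is $\cL_0$. These facts and the
mixture identity are all that steps 1--4 use about the outcomes. The
probability of the subgroup is as in step 5. Step 6 applies because
$\delta-F_0(\tau)$ has mean $jF_0(\tau)/2$ under $\cL_j$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{c.est}]
In both constructions, $\int|S(\tau\mid x)-\Lambda(\tau)|\,dP_X(x)$ is zero
under $P_0$ and at least $c_1d^{-a_0}$ under every $P\in\cQ$, for a constant
$c_1>0$. Run the supposed estimator with $b=d$ and $\epsilon=c_1d^{-a_0}/4$,
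and truncate its output to $[0,1]$. Reject when the average of
$|\hat S(\tau\mid X)-\Lambda(\tau)|$ over $d^3$ further observations exceeds
$2\epsilon$. This test has polynomial sample size and running time. Its size
is at most $1/5+o(1)$ and its power is at least $4/5-o(1)$. This contradicts
(iii) for that sample size.
\end{proof}

\end{document}
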